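\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\Pe}{\mathcal P_e}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ve}{\varepsilon}
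\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pp}{\mathsf p}

\title[Sharp low energy resolvent expansions]{Sharp low energy resolvent expansions in dimension two, with and without self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christiansen and Datchev computed the singular terms at zero energy of the resolvent of a self-adjoint black-box perturbation of the Laplacian on $\R^2$. We remove the hypothesis of self-adjointness, assume nothing about the nullspace, and find the optimal bound on the power of $\log\lambda$ at every order of the expansion. In particular, the growth rates $|\lambda|^{-2N}|\log\lambda|^k$ which occur for compactly supported complex potentials are exactly those with $|k-1|\le 2N$ for even $N$ and $|k-1|\le 2N-1$ for odd $N$, together with $(N,k)=(0,0)$ and $(1,-1)$. For self-adjoint operators we give an exact formula for the resolvent, in which all negative powers of $\log\lambda$ come from at most three rank one terms.
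\end{abstract}
\maketitle

\section{Introduction}

We find all the rates at which the resolvent of a compactly supported perturbation of the planar Laplacian can blow up at zero energy, and we expand it to all orders. Schr\"odinger operators already show the main phenomena, so we describe them first.

\subsection{Examples and applications}\label{s:ex}
Let $P=-\Delta+V$, with $V$ bounded and compactly supported. Let $R(\lambda)$ be the continuation of $(P-\lambda^2)^{-1}$ to the Riemann surface of $\log\lambda$, and let $\chi\in C_c^\infty(\R^2)$ equal $1$ on a large disc.

\subsubsection{Growth rates}
There are integers $N\ge0$ and $k$ such that
\begin{equation}\label{e:rate}
\|\chi R(\lambda)\chi\|\asymp|\lambda|^{-2N}|\log\lambda|^k
\end{equation}
as $\lambda\to0$ with bounded argument. For real $V$, Theorem 1 of Christiansen and Datchev \cite{CD} leaves four possibilities. Theorems \ref{t:gen} and \ref{t:sharp} below give the complete list for complex $V$. It starts as follows.
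\[
\begin{array}{l|ccccc}
 & N=0&N=1&N=2&N=3&N=4\\ \hline
V\text{ real}& 0\le k\le1&-1\le k\le0&\text{none}&\text{none}&\text{none}\\
V\text{ complex}&0\le k\le1&-1\le k\le2&-3\le k\le5&-4\le k\le6&-7\le k\le9
\end{array}
\]
The dependence on the parity of $N$ comes from the symmetry of $P$ under transposition.

\subsubsection{Mild growth}
The detailed non-self-adjoint results of \cite{CD} assume that
\begin{equation}\label{e:mild}
\|\chi R(i\kappa)\chi\|=o(\kappa^{-2}|\log\kappa|^{-1}),\qquad\kappa\downarrow0.
\end{equation}
It is shown there that \eqref{e:mild} holds if no nonzero solution of $Pu=0$ tends to zero at infinity. The converse is proved there for self-adjoint $P$. We obtain the converse in general: see Remark 1 below.

\subsubsection{Dipole moments}
For real $V$, the coefficient of $\lambda^{2j}$ in $R(\lambda)$ grows at most like $(\log\lambda)^{j+1}$, with one exception. The exception occurs when $Pu=0$ has solutions $u=1+w\cdot x/|x|^2+O(|x|^{-2})$, and $w\neq0$ for all of them. The coefficient then grows exactly like $(\log\lambda)^{2j+1}$, for every $j\ge0$. For an example, take a smooth $u>0$ equal to $1+x_1/|x|^2$ for $|x|\ge2$, and put $V=\Delta u/u$. The maximum principle, applied to $v/u$, shows that $u$ is the only solution $v$ tending to $1$.

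\subsection{Methods}
We treat
\begin{equation}\label{e:zl}
z=\lambda^2\quad\text{and}\quad\ell=\log\lambda-\gamma_0,\qquad\gamma_0=\log2-\gamma+\tfrac{\pi i}2,
\end{equation}
as independent variables; here $\gamma$ is Euler's constant. The outgoing condition is affine in $\ell$, and in the $n$th Fourier mode $\ell$ is multiplied by $z^{|n|}$. So if the resolvent has a pole of order $N$ in $z$, its leading coefficient sees $\ell$ only through the $2N+1$ modes with $|n|\le N$. A rank computation for Hankel matrices turns this observation into bounds on $k$. The parity restriction comes from the discriminant of a quadratic form.

To prove that the bounds are attained, we show that complex potentials realize any finite amount of symmetric low energy scattering data. We do this first for point scatterers, where the data are rational functions of the coupling constants, and then smooth the scatterers.

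\subsection{Resolvent expansions}\label{s:main}
Let $P$ be a black-box operator as in Section \ref{s:bb}. This class contains all the operators satisfying hypothesis (A1) or (A2) of \cite{CD}, and it requires no symmetry. We call $P$ \emph{complex symmetric} if $P^*\bar u=\overline{Pu}$, as is the case for $-\Delta+V$.

Following \cite{CD}, let $\cG_l$ and $\cG_{\log}$ be the spaces of solutions of $Pu=0$ which are $O(|x|^l)$ and $O(\log|x|)$ at infinity. Elements of $\cG_0\setminus\cG_{-1}$ are called $s$-resonant states. For $u\in\cG_{\log}$, let $w(u)\in\C^2$ be the coefficient of $x/|x|^2$ in the expansion of $u$ at infinity.

In general the singular terms involve Jordan chains. Definition \ref{d:N} introduces a space $\cN_\ell\supset\cG_{-1}$ of outgoing solutions of the equations $P^mu=0$, the corresponding space $\tilde\cN_{\bar\ell}$ for $P^*$, and an explicit pairing $\langle\cdot,\cdot\rangle_\ell$ between them. On solutions of $Pu=0$ and $P^*v=0$ which tend to zero, the pairing is
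\begin{equation}\label{e:pair1}
\langle u,v\rangle_\ell=\lim_{\rho\to\infty}\Big(\langle u,v\rangle_{|x|<\rho}-\pi(\log\rho+\ell)\langle w(u),w(v)\rangle_{\C^2}\Big).
\end{equation}
We write $E_n(z,\ell)$ and $\tilde E_n(z,\ell)$ for the scattering solutions of $P$ and $P^*$ with incident wave in the $n$th mode (Section \ref{s:two}). The degree of a rational function means its order of growth at infinity.

\begin{thm}\label{t:gen}
Let $P$ be a black-box operator. There are an integer $N\ge0$ and rational functions $B_j(\ell)\colon\cH_c\to\cD_\loc$, with $B_{-N}\not\equiv0$, such that
\begin{equation}\label{e:exp}
R(\lambda)=\sum_{j=-N}^\infty B_j(\log\lambda-\gamma_0)\,\lambda^{2j}.
\end{equation}
After cutting off to any disc, the convergence is absolute and uniform for small $\lambda$ of bounded argument. Put $\ve=1$ if $P$ is complex symmetric and $N$ is odd, and $\ve=0$ otherwise.
\begin{enumerate}
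\item[(i)] The poles of all the $B_j$ together form a set $\Sigma$ of at most $2N+1$ points.
\item[(ii)] For $\ell\notin\Sigma$, the spaces $\cN_\ell$ and $\tilde\cN_{\bar\ell}$ have finite bases with $\langle u_m,v_{m'}\rangle_\ell=\delta_{mm'}$, and
\[
B_{-1-i}(\ell)=-\sum_m(P^iu_m)\otimes v_m,\qquad i\ge0.
\]
\item[(iii)] Each $B_j$ is determined, up to a constant operator, by
\[
\sum_jB_j'(\ell)z^j=-\sum_{n\in\Z}\frac{(z/4)^{|n|}}{(|n|!)^2}\,E_n(z,\ell)\otimes\tilde E_n(\bar z,\bar\ell).
\]
\item[(iv)] The degree $k$ of $B_{-N}$ satisfies
\begin{equation}\label{e:range}
|k-1|\le2N-\ve\qquad\text{or}\qquad(N,k)\in\{(0,0),(1,-1)\}.
\end{equation}
\item[(v)] For every $j\ge-N$,
\begin{equation}\label{e:deg}
\deg B_j\le(2N+2-\ve)(j+N+1)-1.
\end{equation}
\end{enumerate}
\end{thm}

Parts (ii) and (iii) express all unbounded terms of \eqref{e:exp} through solutions of homogeneous equations. The estimate \eqref{e:rate} holds with these $N$ and $k$. None of (i), (iv) and (v) can be improved:

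\begin{thm}\label{t:sharp}
Fix $N\ge0$, and let $\ve\in\{0,1\}$ have the parity of $N$. Each of the following holds for some $P=-\Delta+V$ with $V\in C_c^\infty(\R^2;\C)$ and with this value of $N$.
\begin{enumerate}
\item[(a)] The degree of $B_{-N}$ is any prescribed integer $k$ satisfying \eqref{e:range}.
\item[(b)] Equality holds in \eqref{e:deg} for all $j\ge-N$ at once.
\item[(c)] $\Sigma$ is any prescribed set of $2N+1$ complex numbers.
\end{enumerate}
Among all black-box operators, {\rm(a)} and {\rm(b)} can be achieved with $\ve=0$ for every $N$.
\end{thm}

Now let $P$ be self-adjoint. Let $\Pe$ be the orthogonal projection onto $\cG_{-2}=\ker P$, and put $M=\dim\cG_{-1}/\cG_{-2}\le2$. By diagonalizing a Hermitian form we can choose $U_1,\dots,U_M\in\cG_{-1}$, orthogonal to $\cG_{-2}$, such that the $w(U_m)$ are orthonormal and
\begin{equation}\label{e:Um}
\langle U_m,U_{m'}\rangle_\ell=\pi(\alpha_m-\ell)\delta_{mm'},\qquad\alpha_m\in\R.
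\end{equation}
If there is an $s$-resonant state, put
\[
\mathcal I=\{1,\dots,M\},\qquad\delta=\min\{|w(U)|:U\in\cG_0,\ U\to1\text{ at infinity}\}.
\]
If there is none, put $\mathcal I=\{0,\dots,M\}$ and $\delta=0$. In that case $Pu=0$ has a solution $\log|x|+\alpha_0+o(1)$ for exactly one number $\alpha_0$.

\begin{thm}\label{t:sa}
Let $P$ be a self-adjoint black-box operator. With $\ell=\log\lambda-\gamma_0$, and after cutting off to any disc,
\begin{equation}\label{e:sa}
R(\lambda)=-\frac{\Pe}{\lambda^2}+\sum_{m\in\mathcal I}\frac{\Psi_m(\lambda)\otimes\Psi_m(\bar\lambda)}{\lambda^2(\ell-s_m(\lambda))}+A_0(\lambda^2)+\ell A_1(\lambda^2,\lambda^2\ell,\lambda^2\ell^2),
\end{equation}
where $\Psi_m$, $s_m$, $A_0$, $A_1$ are holomorphic near the origin and $s_m(0)=\alpha_m$. Moreover:
\begin{enumerate}
\item[(i)] $B_j$ has poles only at the $\alpha_m$, $m\in\mathcal I$, of order at most $2j+3$. Unless $\alpha_0$ is defined and equals another $\alpha_m$, the order is at most $j+1$ at $\alpha_0$ and at most $j+2$ at $\alpha_1,\dots,\alpha_M$.
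\item[(ii)] If $\delta=0$, the last argument of $A_1$ can be omitted, and $\deg B_j\le j+1$.
\item[(iii)] If $\delta>0$, there is an $s$-resonant state $U_0\to1$ such that, for all $j\ge1$,
\[
B_j(\ell)=-\frac1{2\pi}\Big(\frac{\delta^2}2\Big)^j\ell^{2j+1}\,U_0\otimes U_0+O(\ell^{2j}),\qquad\ell\to\infty.
\]
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks.} 1. By \eqref{e:rate} and \eqref{e:range}, the bound \eqref{e:mild} is equivalent to $N=0$. In that case $\cN_\ell=\{0\}$ by Theorem \ref{t:gen}(ii), and so $\cG_{-1}=\{0\}$.

\noindent2. For self-adjoint $P$, Theorem \ref{t:gen}(ii) reduces to
\begin{equation}\label{e:B-1}
B_{-1}(\ell)=-\Pe+\frac1\pi\sum_{m=1}^M\frac{U_m\otimes U_m}{\ell-\alpha_m}.
\end{equation}
Modulo $O(1)$, formula \eqref{e:sa} is then the expansion of \cite[Theorem 1]{CD}, and $A_1(0)$ is the operator $B_{01}$ computed there.

\subsection{Background and context}
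For real potentials in the plane, threshold expansions were obtained by Boll\'e, Gesztesy and Danneels \cite{BGD} and by Jensen and Nenciu \cite{JN}. For general differential operators, not necessarily self-adjoint, the existence of expansions is due to Vainberg \cite[Chapters IX, X]{Va} and Murata \cite{Mu}. In particular, the fact that the coefficients are rational in $\log\lambda$ is Vainberg's. See \cite{MS,SW} for an approach through Hahn series. The exponent $2j+1$, which is \eqref{e:deg} for $N=0$, appears in the work of Kleinman and Vainberg \cite{KV} and in \cite[Theorem 2]{CD}.

The closest work is \cite{CD}. For non-self-adjoint operators violating \eqref{e:mild}, it gives a series in $\lambda^{2j}(\log\lambda)^k$, $-\infty<k\le k_0(j)$, with $k_0(j)$ unspecified. For self-adjoint operators with $\cG_{-1}\ne\{0\}$ it computes the singular terms and the leading negative powers of $\log\lambda$, and again leaves $k_0(j)$ unspecified for $j\ge1$. These expansions are applied to the wave equation in \cite{CDY}. Wang \cite{Wa} and Aafarani \cite{Aa} compute leading terms for other classes of non-self-adjoint operators, under nondegeneracy conditions which produce the same singularities as in the self-adjoint case. To our knowledge, the bounds (i), (iv), (v) of Theorem \ref{t:gen} for non-self-adjoint operators with $N\ge1$, Theorem \ref{t:sharp}, and Theorem \ref{t:sa} in this generality are new.

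Several ingredients have earlier sources. The identity \eqref{e:diff} is a form of Vodev's identity as used in \cite[Section 5.1]{CD}, where coefficients of powers of logarithms are also compared. Theorem \ref{t:gen}(ii) is an explicit version of Keldysh's theorem on principal parts; compare \cite{GS}. For radial potentials, the functions $s_m$ correspond to the effective range functions of \cite{BG}. The approximation of point scatterers by potentials is classical \cite{AGHH}. Passing from an approximate to an exact realization by a stability argument is an idea of Colin de Verdi\`ere \cite{CdV}.

\subsection{Plan of the paper}
Section \ref{s:prelim} constructs the resolvent as a function of $(z,\ell)$. Sections \ref{s:gen} and \ref{s:log} prove Theorem \ref{t:gen}. Theorem \ref{t:sa} is proved in Section \ref{s:sa} and Theorem \ref{t:sharp} in Section \ref{s:sharp}; these two sections are independent of each other.

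\subsection{Notation and conventions}
\begin{itemize}
\item Inner products are linear in the first slot, and $(u\otimes v)f=\langle f,v\rangle u$.
\item A tilde marks objects associated with $P^*$. A superscript $t$ denotes the transpose.
\item $\phi_0=(2\pi)^{-1/2}$, and $\phi_n=\pi^{-1/2}\cos n\theta$, $\phi_{-n}=\pi^{-1/2}\sin n\theta$ for $n\ge1$. In polar coordinates we write $u=\sum u_n(r)\phi_n(\theta)$.
\item $e_n$ is the $n$th standard basis sequence.
\item The variables $z$ and $\ell$ are independent unless we impose \eqref{e:zl}.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Free solutions}
For $n\in\Z$ put $\nu=|n|$ and $\omega_n(z)=(z/4)^\nu/(\nu!)^2$. With $\mathsf H_i=1+\dots+1/i$ and $\mathsf H_0=0$, define
\begin{align*}
j_n(z,r)&=r^\nu\sum_{i\ge0}\frac{\nu!\,(-zr^2/4)^i}{i!\,(\nu+i)!},\\
y_n(z,r)&=\frac{r^{-\nu}}2\sum_{0\le i<\nu}\frac{(\nu-i-1)!}{\nu!\,i!}\Big(\frac{zr^2}4\Big)^i
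+\omega_nr^\nu\sum_{i\ge0}\Big(\frac{\mathsf H_i+\mathsf H_{\nu+i}}2-\log r\Big)\frac{\nu!\,(-zr^2/4)^i}{i!\,(\nu+i)!},\\
h_n(z,\ell,r)&=y_n(z,r)-\ell\,\omega_n(z)j_n(z,r).
\end{align*}
These functions are entire in $(z,\ell)$. Under \eqref{e:zl}, the Bessel series \cite[10.2.2, 10.8.1]{DLMF} give
\[
j_n=\nu!\,(2/\lambda)^\nu J_\nu(\lambda r),\qquad h_n=\frac{\pi i}{2\,\nu!}(\lambda/2)^\nu H^{(1)}_\nu(\lambda r).
\]
Thus $j_n\phi_n$ and $y_n\phi_n$ are annihilated by $-\Delta-z$ for $r>0$, and $r(j_n'y_n-j_ny_n')=1$. The series also show that, as $\nu\to\infty$,
\begin{equation}\label{e:large}
r^{-\nu}j_n,\quad\nu^{-1}r^{1-\nu}j_n',\quad2\nu r^\nu y_n,\quad-2r^{1+\nu}y_n'\quad\text{are all }1+O(1/\nu),
\end{equation}
locally uniformly in $z\in\C$ and $r>0$.

\subsection{Black-box operators}\label{s:bb}
We use the framework of \cite{SZ} without self-adjointness. Let $\cH=\cH_0\oplus L^2(\R^2\setminus\cB)$, where $\cB$ is a closed disc. Let $P$ be a closed, densely defined operator on $\cH$ with domain $\cD$. We call $P$ a \emph{black-box operator} if $P$ has the following two properties, and so does $P^*$.
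\begin{enumerate}
\item[(B1)] Elements of $\cD$ restrict to $H^2$ functions on $\R^2\setminus\cB$, and $P$ acts there as $-\Delta$. Every $H^2$ function vanishing near $\cB$ lies in $\cD$.
\item[(B2)] For some $z_0\notin[0,\infty)$ in the resolvent set, the $\cH_0$ component of $(P-z_0)^{-1}$ is compact.
\end{enumerate}
By duality, $Pu$ has no $\cH_0$ component when $u$ vanishes near $\cB$. In the definition of complex symmetry, $u\mapsto\bar u$ may be any antiunitary involution of $\cH$ which extends complex conjugation on $L^2(\R^2\setminus\cB)$. As usual, $\cH_c$ consists of the elements of $\cH$ with bounded support, and $\cD_\loc$ of the vectors which are locally in $\cD$.

Fix $\rho$ with $\cB\subset\{|x|<\rho\}$. Let $\cH_\rho$ and $\cD_\rho$ be the spaces of restrictions of $\cH$ and $\cD$ to $|x|<\rho$, with the quotient norms. The inclusion $\cD_\rho\to\cH_\rho$ is compact, by (B2) and Rellich's compactness theorem. A family $\cH_c\to\cD_\loc$ is called rational if, for each $\rho$, the induced family $\cH_\rho\to\cD_\rho$ is an operator-valued polynomial divided by a scalar polynomial.

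\subsection{Boundary pairing}
For $u\in\cD_\rho$ define, at $r=\rho$,
\begin{equation}\label{e:ab}
\begin{gathered}
a_n(u)=r(u_n'y_n-u_ny_n'),\qquad b_n(u)=r(j_n'u_n-j_nu_n'),\\
W_n(u)=a_n(u)+\ell\omega_nb_n(u)=r(u_n'h_n-u_nh_n').
\end{gathered}
\end{equation}
Then $u_n$ has the same Cauchy data as $a_nj_n+b_ny_n=W_nj_n+b_nh_n$. Let $\cY_\pm$ be the sequence spaces with norms
\[
\|a\|_+^2=\sum(1+|n|)^3\rho^{2|n|}|a_n|^2,\qquad\|b\|_-^2=\sum(1+|n|)\rho^{-2|n|}|b_n|^2.
\]
The Cauchy data map $\cD_\rho\to H^{3/2}\oplus H^{1/2}$ is bounded and has a bounded right inverse. Hence \eqref{e:large} gives the following facts.
\begin{itemize}
\item The maps $a(z)\colon\cD_\rho\to\cY_+$ and $b(z)\colon\cD_\rho\to\cY_-$ are entire, and $a(z)-a(0)$ is compact.
\item There is an entire family $Z(z)\colon\cY_+\to\cD_\rho$ with $aZ=I$ and $bZ=0$.
\item The diagonal operator $\omega(z)\colon\cY_-\to\cY_+$ is entire and compact.
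\end{itemize}
For $u\in\cD_\rho$ and $v\in\tilde\cD_\rho$, Green's formula and the Wronskian relation give
\begin{equation}\label{e:green}
\langle(P-z)u,v\rangle_{|x|<\rho}-\langle u,(P^*-\bar z)v\rangle_{|x|<\rho}
=\sum_n\Big(b_n(u)\overline{W_n(v)}-W_n(u)\overline{b_n(v)}\Big).
\end{equation}
Here and below, the functionals applied to $v$ are taken at $(\bar z,\bar\ell)$.

\subsection{The resolvent as a function of two variables}\label{s:two}
Define
\[
T(z,\ell)\colon\cD_\rho\to\cH_\rho\oplus\cY_+,\qquad T(z,\ell)u=\big((P-z)u,\,Wu\big).
\]

\begin{lem}\label{l:fred}
$T$ is an entire family of Fredholm operators of index zero. Suppose that \eqref{e:zl} holds, that $0<\arg\lambda<\pi$, and that $z$ is in the resolvent set of $P$. Then $T(z,\ell)$ is invertible, and $T^{-1}(f,0)$ is the restriction of $(P-z)^{-1}f$.
\end{lem}

\begin{proof}
Any two values of $T$ differ by a compact operator, so by (B2) it is enough to prove the second assertion. If $f\in\cH_\rho$, each mode of $(P-z)^{-1}f$ is square integrable on $r>\rho$, and is therefore a multiple of $h_n$ there. So $T(P-z)^{-1}f=(f,0)$. Since $WZ=I$, it follows that $T$ is onto.

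Suppose $Tu=0$. Let $v\in H^2(\{r>\rho\})$ solve $(-\Delta-z)v=0$ with $v=u$ on $r=\rho$. Its modes are multiples of $h_n$. Also $h_n(\rho)\ne0$, because $z$ is not an eigenvalue of the exterior Dirichlet problem. Thus $Wu=0$ implies that the normal derivatives of $u$ and $v$ agree. Together they form an element of $\cD$ annihilated by $P-z$, so $u=0$.
\end{proof}

Where $T$ is invertible, write
\[
T^{-1}(f,\xi)=R(z,\ell)f+E(z,\ell)\xi,\qquad E_n=Ee_n.
\]
Thus $(P-z)E_n=0$, and outside $\cB$ the function $E_n$ is $j_n\phi_n$ plus a series in the $h_m\phi_m$. Wronskians of solutions are constant, so these definitions are compatible with increasing $\rho$. By the analytic Fredholm theorem \cite[Appendix C]{DZ}, imposing \eqref{e:zl} on $R(z,\ell)$ gives the meromorphic continuation $R(\lambda)$.

Put $\iota\xi=(0,\xi)$ and $\Omega=\iota\omega b$, so that $T(z,\ell)-T(z,\ell')=(\ell-\ell')\Omega(z)$. Then
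\begin{gather}
E=Z-R(P-z)Z,\label{e:ER}\\
R(z,\ell)-R(z,\ell')=-(\ell-\ell')\,E(z,\ell)\,\omega\,b\,R(z,\ell').\label{e:diff}
\end{gather}
From \eqref{e:green}, with the objects of $P^*$ evaluated at $(\bar z,\bar\ell)$, we get
\begin{equation}\label{e:adj}
\langle Rf,g\rangle=\langle f,\tilde Rg\rangle,\qquad b_n(Rf)=\langle f,\tilde E_n\rangle,\qquad b_m(E_n)=\overline{b_n(\tilde E_m)}.
\end{equation}
We split $\Omega=\Omega_{\le\nu}+\Omega_{>\nu}$ according to the size of $|n|$. The first part has rank at most $2\nu+1$, and the second is $O(z^{\nu+1})$. We will also use the algebraic identity
\begin{equation}\label{e:wood}
(T+FG)^{-1}=T^{-1}-T^{-1}F(I+GT^{-1}F)^{-1}GT^{-1}.
\end{equation}

\section{General resolvent expansions}\label{s:gen}

In this section we expand $R(z,\ell)$ in $z$ for fixed $\ell$, and prove parts (i)--(iii) of Theorem \ref{t:gen}. By Lemma \ref{l:fred} we can fix $\ell_0$ such that $T_0(z)=T(z,\ell_0)$ has a meromorphic inverse on $\C$. Put $t=\ell-\ell_0$.

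\subsection{Rational coefficients and their poles}

\begin{prop}\label{p:exist}
There are $N\ge0$ and rational $B_j$, with $B_{-N}\not\equiv0$, such that for each $\rho$ and all but finitely many $\ell$,
\[
R(z,\ell)=\sum_{j\ge-N}B_j(\ell)z^j\qquad\text{for small }z\ne0.
\]
The numbers $N$ and $k=\deg B_{-N}$ are the same for every $\rho$.
\end{prop}

\begin{proof}
Choose $\nu\ge0$ with $T_0^{-1}=O(z^{-\nu})$. Then $t\Omega_{>\nu}T_0^{-1}$ is $zt$ times a holomorphic function of $z$. By a Neumann series, $z^\nu(T_0+t\Omega_{>\nu})^{-1}$ is a holomorphic function of $(z,z\ell)$ near $(0,0)$. Add the finite rank term $t\Omega_{\le\nu}$ using \eqref{e:wood} and Cramer's rule. The determinant involved equals $1$ at $t=0$. Hence
\[
T^{-1}=H(z,z\ell)/d(z,z\ell),
\]
where $H$ and the scalar function $d\not\equiv0$ are holomorphic near $(0,0)$. The Taylor coefficients in $z$ of the numerator and denominator are polynomials in $\ell$. Dividing gives the expansion, away from the zeros of the first nonzero coefficient of the denominator. The identity $(P-z)R=I$ shows that $N\ge0$, and that $k\ge0$ if $N=0$.

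Let $\rho'>\rho$. Compute $(N,k)$ using $\rho'$, and let $B=\lim_{\ell\to\infty}\ell^{-k}B_{-N}(\ell)\ne0$. We must show that the operator $\cH_\rho\to\cD_\rho$ induced by $B$ is nonzero. If $(N,k)=(0,0)$, this follows from $PB=I$. Otherwise $PB=0$. Also $B\Delta\varphi=0$ for test functions $\varphi$ on $\{|x|<\rho'\}\setminus\cB$, because $R(P-z)\varphi=\varphi$. So the ranges of $B$ and $B^*$ consist of vectors which are harmonic on this connected set. Such a vector is zero if it vanishes for $|x|<\rho$. If the induced operator were zero, applying this first to $B$ and then to $B^*$ would give $B=0$.
\end{proof}

By \eqref{e:ER}, the whole of $T^{-1}$ has a pole of order $N$ in $z$. Its coefficients have poles only in $\Sigma$, and its leading coefficient has degree at most $\max(k,0)$.

\begin{lem}\label{l:PD}
Let $T'=T_0+t\Omega_{\le N}$. Then $z^NT'^{-1}=F(z,\ell)/D(z,\ell)$, where $F$ and the scalar $D$ are polynomials in $\ell$ of degree at most $2N+1$, with coefficients holomorphic near $z=0$. The polynomial $q=D(0,\cdot)$ is not zero, and $F(0,\cdot)/q$ is the leading coefficient of $T^{-1}$.
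\end{lem}

\begin{proof}
Formula \eqref{e:wood} and Cramer's rule give such a quotient with coefficients meromorphic in $z$. Multiply $F$ and $D$ by a power of $z$ so that $D$ is holomorphic at $z=0$ and $q\not\equiv0$. For all but finitely many $\ell$,
\[
T'^{-1}=T^{-1}(I-t\Omega_{>N}T^{-1})^{-1}=T^{-1}(I+O(z)).
\]
Hence $F$ is holomorphic at $z=0$, and has the stated value there.
\end{proof}

We now write
\begin{equation}\label{e:back}
T^{-1}=T'^{-1}(I+t\Omega_{>N}T'^{-1})^{-1}.
\end{equation}
This shows that $z^NT^{-1}$ is holomorphic near $(0,\ell)$ whenever $q(\ell)\ne0$. So for each $\rho$ the $B_j$ have at most $2N+1$ poles altogether. These sets of poles increase with $\rho$, and Theorem \ref{t:gen}(i) follows.

If $\ell_1\notin\Sigma$, the coefficient of $z^j$ in $T^{-1}$ is bounded by $C^{j+N+1}$ on a small circle about $\ell_1$, and hence also inside it. So the series converges and inverts $T$ for small $z\ne0$ and $\ell$ near $\ell_1$. Theorem \ref{t:gen}(iii) follows by letting $\ell'\to\ell$ in \eqref{e:diff} and using \eqref{e:adj}.

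\subsection{The principal part}
Suppose that $u,Pu,P^2u,\dots$ lie in $\cD_\loc$ and that $P^mu=0$ for some $m$. Put
\[
\hat u(z)=\sum_{i\ge0}z^{-i-1}P^iu,\qquad\text{so that}\qquad(P-z)\hat u(z)=-u.
\]

\begin{defin}\label{d:N}
The space $\cN_\ell$ consists of those $u$ as above for which every $W_n(\hat u(z))$ is regular at $z=0$. For $u\in\cN_\ell$ and $v\in\tilde\cN_{\bar\ell}$, put
\[
\langle u,v\rangle_\ell=\langle u,v\rangle_{|x|<\rho}-\Res_{z=0}\sum_nb_n(\hat u(z))\overline{W_n(\hat v(\bar z))}.
\]
\end{defin}

The space does not depend on $\rho$, because $\partial_\rho W_n(\hat u)=\rho h_nu_n$ is entire in $z$. Its elements are polyharmonic outside $\cB$, so they are determined by their restrictions to $|x|<\rho$.

\begin{proof}[Proof of Theorem \ref{t:gen}(ii)]
Let $\Pi=-B_{-1}(\ell)$, $f\in\cH_\rho$ and $u=\Pi f$. From $(P-z)R=I$ we get $B_{-1-i}=-P^i\Pi$. So the principal part of $Rf$ is $-\hat u$. Since $WRf=0$, we have $u\in\cN_\ell$. For $v\in\tilde\cN_{\bar\ell}$, apply \eqref{e:green} to $Rf$ and $\hat v(\bar z)$:
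\[
\langle f,\hat v(\bar z)\rangle+\langle Rf,v\rangle_{|x|<\rho}=\sum_nb_n(Rf)\overline{W_n(\hat v(\bar z))}.
\]
Taking residues gives
\begin{equation}\label{e:proj}
\langle\Pi f,v\rangle_\ell=\langle f,v\rangle.
\end{equation}
If the left side vanishes for all $f\in\cH_\rho$, then $v=0$. Therefore
\[
\dim\tilde\cN_{\bar\ell}\le\dim\Pi\cH_\rho\le\dim\cN_\ell.
\]
The middle term is finite by the analytic Fredholm theorem. By \eqref{e:adj}, $\bar\ell\notin\tilde\Sigma$, so we may exchange $P$ and $P^*$. Hence the three dimensions are equal and the pairing is nondegenerate. Now \eqref{e:proj} shows that the pairing does not depend on $\rho$, and that $\Pi=\sum u_m\otimes v_m$ for dual bases.
\end{proof}

To obtain \eqref{e:pair1}, let $u\in\cG_{-1}$ and $v\in\tilde\cG_{-1}$. With $b_n$ evaluated at $z=0$, we have $b_0(u)=0$, $u_n=b_n(u)r^{-|n|}/(2|n|)$ for $n\ne0$, and
\begin{equation}\label{e:bw}
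(b_1(u),b_{-1}(u))=2\sqrt\pi\,w(u).
\end{equation}
At $z=0$,
\[
\partial_zh_n=\frac r4\Big(\frac12-\log r-\ell\Big)\quad\text{if }|n|=1,\qquad
\partial_zh_n=\frac{r^{2-|n|}}{8|n|(|n|-1)}\quad\text{if }|n|\ge2.
\]
So the $n$th term of the residue in Definition \ref{d:N} is $\frac14b_n(u)\overline{b_n(v)}(\log\rho+\ell)$ if $|n|=1$, and $-\int_\rho^\infty u_n\bar v_n\,r\,dr$ if $|n|\ge2$. This gives \eqref{e:pair1}.

\section{Powers of the logarithm}\label{s:log}

Here we complete the proof of Theorem \ref{t:gen}.

\subsection{The leading coefficient}
The bound on $k$ rests on an algebraic lemma.

\begin{lem}\label{l:rank}
Let $\nu\ge0$, and let $\xi_{p,n},\zeta_{p,n}\in\C[[z]]$ for $1\le p\le d$ and $n\in\Z$. Suppose that the matrix
\[
H_{pq}=z^{-\nu}\sum_n\omega_n\,\zeta_{p,n}\,\xi_{q,n}
\]
has entries in $\C[[z]]$, and that $H(0)$ is invertible. Then $d\le2\nu+1$. If $\xi=\zeta$ and $\nu$ is odd, then $d\le2\nu$.
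\end{lem}

\begin{proof}
Deleting the terms with $|n|>\nu$ changes $H$ by $O(z)$ and leaves a matrix of rank at most $2\nu+1$. This gives the first bound. If $d=2\nu+1$ and $\xi=\zeta$, the determinant of the truncated matrix is a square times $\prod_{|n|\le\nu}z^{-\nu}\omega_n$. This product is a nonzero constant times $z^{-\nu^2}$. The determinant has order zero at $z=0$, so $\nu$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}(iv)]
Let $B=\lim_{\ell\to\infty}\ell^{-k}B_{-N}(\ell)$, and choose $f,g\in\cH_\rho$ with $\langle Bf,g\rangle\ne0$. If $P$ is complex symmetric, the bilinear form $\langle Bf,\bar g\rangle$ is symmetric by \eqref{e:adj}. In that case, by polarization, we can and do take $g=\bar f$.

Expand the coefficient of each power of $z$ in its Laurent series at $\ell=\infty$. This defines $r_p,\xi_{p,n},\zeta_{p,n}\in\C[[z]]$, for $p\in\Z$, by
\[
z^N\langle Rf,g\rangle=\sum_pr_p\ell^{-p},\qquad z^Nb_n(Rf)=\sum_p\xi_{p,n}\ell^{-p},\qquad z^N\langle E_n,g\rangle=\sum_p\zeta_{p,n}\ell^{-p}.
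\]
We have $r_{-k}(0)\ne0$, and $r_p(0)=0$ for $p<-k$. Using \eqref{e:ER}, we also have
\begin{equation}\label{e:div}
\xi_{p,n}(0)=\zeta_{p,n}(0)=0\qquad\text{if }p<-k\text{ and }N\ge1.
\end{equation}
In the complex symmetric case $\tilde E_n(\bar z,\bar\ell)=\overline{E_n(z,\ell)}$, so $\xi=\zeta$ by \eqref{e:adj}.

Divide \eqref{e:diff} by $\ell-\ell'$ and compare coefficients of $\ell^{-p}\ell'^{-q}$. Only finitely many $n$ contribute to each power of $z$. We obtain
\begin{equation}\label{e:hankel}
H_{pq}:=z^{-N}\sum_n\omega_n\zeta_{p,n}\xi_{q,n}=
\begin{cases}r_{p+q-1},&p,q\ge1,\\-r_{p+q-1},&p,q\le0.\end{cases}
\end{equation}

1. Suppose $k\ge1$. For $1-k\le p,q\le0$, the matrix $H_{pq}(0)$ has nonzero entries on the antidiagonal $p+q=1-k$, and vanishes on one side of it. So it is invertible, and Lemma \ref{l:rank} gives $k\le2N+1-\ve$.

2. Suppose $k=-m\le-2$ and $N\ge2$. For $2\le p,q\le m-1$, the matrix $H_{pq}(0)$ is invertible for the same reason. By \eqref{e:div}, we may apply Lemma \ref{l:rank} to $\xi/z$ and $\zeta/z$ with $\nu=N-2$. This gives $m-2\le2(N-2)+1-\ve$, which also holds when $m=2$ and the matrix is empty. Thus $k\ge1-2N+\ve$.

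3. Suppose $k=-m\le-2$ and $N=1$. By \eqref{e:div}, only $n=0$ contributes to $H_{1m}(0)$ and $H_{m1}(0)$. Both numbers equal $r_m(0)\ne0$, so $\xi_{m,0}(0)\zeta_{m,0}(0)\ne0$. Then $H_{mm}$ has a pole, which contradicts \eqref{e:hankel}.

Since $k\ge0$ when $N=0$, these three steps prove \eqref{e:range}.
\end{proof}

\subsection{Higher coefficients and convergence}\label{s:conv}
Put $\mu=2N+2-\ve$. Then $\mu\ge2N+1$, and $\mu-1\ge\max(k,0)$ by (iv). Let $|\ell|$ be large and $|z|\le c|\ell|^{-\mu}$, with $c>0$ small. In the notation of Lemma \ref{l:PD},
\[
|D(z,\ell)-q(\ell)|+\|F(z,\ell)-F(0,\ell)\|\le C|z||\ell|^{2N+1}\le|q(\ell)|/2.
\]
Hence $\|z^NT'^{-1}\|\le C|\ell|^{\mu-1}$, and so $\|t\Omega_{>N}T'^{-1}\|\le C|z||\ell|^\mu\le1/2$. By \eqref{e:back}, $z^NT^{-1}$ is holomorphic and bounded by $C|\ell|^{\mu-1}$ on the disc $|z|\le c|\ell|^{-\mu}$. Cauchy's estimates give
\[
\|B_j(\ell)\|\le C|\ell|^{\mu-1}\big(|\ell|^\mu/c\big)^{j+N}.
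\]
This proves \eqref{e:deg}. It also proves the convergence of \eqref{e:exp}, because $|\lambda|^2|\log\lambda|^\mu\to0$ as $\lambda\to0$ with bounded argument. The proof of Theorem \ref{t:gen} is complete. \qed

\section{Self-adjoint operators}\label{s:sa}

We prove Theorem \ref{t:sa} by diagonalizing a self-adjoint family which carries all of the dependence on $\ell$.

\subsection{Solutions at zero energy}
Since $\|R(\lambda)\|\le|\lambda|^{-2}$ when $\arg\lambda=\pi/4$, we have $N\le1$. For $\ell\notin\Sigma$, Theorem \ref{t:gen}(ii) then gives $P\cN_\ell=0$. So, with $a_0$ and $b_0$ taken at $z=0$,
\[
\cN_\ell=\{u\in\cG_{\log}:a_0(u)+\ell b_0(u)=0\}.
\]
By \eqref{e:green}, $b_0(u)\overline{a_0(v)}=a_0(u)\overline{b_0(v)}$ for $u,v\in\cG_{\log}$. Hence
\begin{equation}\label{e:dim1}
\dim\cG_{\log}/\cG_{-1}\le1.
\end{equation}
It follows that $\cN_\ell=\cG_{-1}$ for all but finitely many $\ell$, and \eqref{e:Um} gives \eqref{e:B-1}.

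\subsection{A self-adjoint family}
Take $\ell_0$ real and outside $\Sigma$, and put $t=\ell-\ell_0$. Let $\sigma(\lambda)=\diag\big((\lambda/2)^{|n|}/|n|!\big)$, so that $\sigma^2=\omega$. On square summable sequences define
\[
\cE(\lambda)=E(\lambda^2,\ell_0)\sigma,\qquad\cK(\lambda)=\sigma\,b\,E(\lambda^2,\ell_0)\sigma.
\]
Write $\cE^\dagger(\lambda)=\cE(\bar\lambda)^*$, and similarly for other families. By \eqref{e:adj}, $\cE^\dagger=\sigma bR(\lambda^2,\ell_0)$, and the compact operator $\cK(\lambda)$ is self-adjoint for real $\lambda$. By \eqref{e:wood},
\begin{equation}\label{e:krein}
R(\lambda^2,\ell)=R(\lambda^2,\ell_0)-t\,\cE(I+t\cK)^{-1}\cE^\dagger.
\end{equation}
With $\Theta=\diag((-1)^n)$ we have
\begin{equation}\label{e:par}
\cE(-\lambda)=\cE(\lambda)\Theta,\qquad\cK(-\lambda)=\Theta\cK(\lambda)\Theta.
\end{equation}
Identify $\C^2$ with the span of $e_1$ and $e_{-1}$, and put $w_m=w(U_m)$.

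\begin{lem}\label{l:K}
The families $\lambda\cE$ and $\cK$ are holomorphic at $\lambda=0$, where their values are
\begin{equation}\label{e:K0}
\cE_{-1}=\frac1{\sqrt\pi}\sum_{m=1}^M\frac{U_m\otimes w_m}{\ell_0-\alpha_m},\qquad
\cK(0)=\kappa\,e_0\otimes e_0+\sum_{m=1}^M\frac{w_m\otimes w_m}{\ell_0-\alpha_m}.
\end{equation}
Here $\kappa=0$ if there is an $s$-resonant state, and $\kappa=(\ell_0-\alpha_0)^{-1}$ otherwise. The compression of $\cK'(0)$ to $\ker\cK(0)$ is
\begin{equation}\label{e:K1}
\cK_1=2^{-1/2}(w^\perp\otimes e_0+e_0\otimes w^\perp)
\end{equation}
for some $w^\perp\in\C^2$ with $|w^\perp|=\delta$.
\end{lem}

\begin{proof}
By \eqref{e:ER}, $E(z,\ell_0)$ has at most a simple pole at $z=0$. By \eqref{e:adj}, $\langle f,\Res E_n\rangle=b_n(B_{-1}(\ell_0)f)$. Now \eqref{e:B-1} shows that $E_0$ is regular and that every $\Res E_n$ lies in $\cG_{-1}$. So $b_m(E_n)$ is regular when $m=0$ or $n=0$. Counting powers of $\lambda$ gives the holomorphy. Using \eqref{e:bw} we get \eqref{e:K0}, with $\kappa=b_0(E_0(0,\ell_0))$.

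The function $U=\sqrt{2\pi}E_0(0,\ell_0)$ satisfies $PU=0$ and $U=1-\kappa(\log r+\ell_0)+O(1/r)$. By \eqref{e:dim1}, $\kappa=0$ exactly when there is an $s$-resonant state. Otherwise $\alpha_0$ exists, is unique, and equals $\ell_0-1/\kappa$.

The only entries of $\cK'(0)$ which can be nonzero are those at $(\pm1,0)$ and $(\pm2,\pm1)$, and their transposes. The block $(\pm2,\pm1)$ is a multiple of $b_{\pm2}\cE_{-1}$, so it vanishes on $\ker\cK(0)$. The block $(\pm1,0)$ is $w(U)/\sqrt2$. If $\kappa\ne0$, the compression is therefore zero. If $\kappa=0$, it is \eqref{e:K1}, where $w^\perp$ is the component of $w(U)$ orthogonal to all the $w_m$. The length of this component is $\delta$.
\end{proof}

\subsection{Summation of the logarithmic terms}

\begin{proof}[Proof of Theorem \ref{t:sa}]
1. By Rellich's theorem \cite[II.6, VII.3]{Ka}, the nonzero eigenvalues of $\cK(0)$ continue to holomorphic eigenvalues $\kappa_m(\lambda)$, $m\in\mathcal I$, with $\kappa_m(0)=(\ell_0-\alpha_m)^{-1}$. They have holomorphic eigenvectors $v_m(\lambda)$ which are orthonormal for real $\lambda$. Let $Q(\lambda)$ be the complementary Riesz projection, and put
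\[
s_m=\ell_0-1/\kappa_m,\qquad\Psi_m=\lambda\cE v_m/\kappa_m,\qquad\cF=\cE Q.
\]
All three are holomorphic at $0$, the last one because $\cE_{-1}Q(0)=0$. We have
\[
-\frac t{1+t\kappa_m}=-\frac1{\kappa_m}+\frac1{\kappa_m^2(\ell-s_m)}.
\]
Hence, for small $|t\lambda|$, \eqref{e:krein} becomes
\begin{equation}\label{e:three}
\begin{split}
R(\lambda^2,\ell)={}&\Big[R(\lambda^2,\ell_0)-\lambda^{-2}\sum_m\kappa_m\Psi_m(\lambda)\otimes\Psi_m(\bar\lambda)\Big]\\
&+\sum_m\frac{\Psi_m(\lambda)\otimes\Psi_m(\bar\lambda)}{\lambda^2(\ell-s_m(\lambda))}
+\sum_{p\ge0}(-t)^{p+1}C_p(\lambda),\qquad C_p=\cF(\cK Q)^p\cF^\dagger.
\end{split}
\end{equation}
By \eqref{e:par}, the bracket and each $C_p$ are even in $\lambda$. By \eqref{e:B-1} and \eqref{e:K0}, the bracket is $-\Pe/\lambda^2$ plus a holomorphic function of $\lambda^2$.

2. Since $\cK Q=O(\lambda)$ and $C_p$ is even, $C_p=z^{\lceil p/2\rceil}C_p^\flat(z)$, with $\|C_p^\flat\|\le C^{p+1}$ on a fixed disc. So the last sum in \eqref{e:three} is $t$ times a holomorphic function of $(z,zt,zt^2)$. Equivalently, it is $(\ell-\ell_0)A(z,z\ell,z\ell^2)$ with $A$ holomorphic. The difference $A(z,z\ell,z\ell^2)-A(z,0,0)$ is $\ell$ times a holomorphic function of the same three variables. This proves \eqref{e:sa}.

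The derivative of $\cK Q=Q\cK Q$ at $0$ is $\cK_1$. If $\delta=0$, then $\cK Q=O(\lambda^2)$, and the same argument works with $(z,z\ell)$ alone. This proves (ii).

3. Suppose $\delta>0$ and $j\ge1$. By \eqref{e:three}, the coefficient of $z^j\ell^{2j+1}$ is $-\cF(0)\cK_1^{2j}\cF(0)^*$. By \eqref{e:par}, $\cF(0)$ vanishes on odd modes. So by \eqref{e:K1} this coefficient is $-(\delta^2/2)^j\cF(0)e_0\otimes\cF(0)e_0$. Finally,
\[
\cF(0)e_0=E_0(0,\ell_0)+\cE_{-1}Q'(0)e_0\in E_0(0,\ell_0)+\cG_{-1}.
\]
Thus (iii) holds with $U_0=\sqrt{2\pi}\cF(0)e_0$.

4. For (i), insert
\[
(\ell-s_m(\lambda))^{-1}=\sum_{p\ge0}(s_m(\lambda)-\alpha_m)^p(\ell-\alpha_m)^{-p-1}
\]
into \eqref{e:sa}. Only $p\le2j+2$ contributes to $B_j$. Suppose that $\alpha_0$ is undefined or differs from the other $\alpha_m$. Then each $v_m(0)$ is an eigenvector of $\Theta$. Since $\cK'(0)$ anticommutes with $\Theta$, we get $\kappa_m'(0)=0$. So $s_m-\alpha_m=O(\lambda^2)$, and only $p\le j+1$ contributes. For $m=0$ we also have $\Psi_0(0)=0$, and only $p\le j$ contributes.
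\end{proof}

\section{Sharpness}\label{s:sharp}

We prove Theorem \ref{t:sharp} by reducing it to a problem about matrices. Fix an integer $L\ge0$. Let $\pp$ be the projection onto the indices $|n|\le L$, and put $X(z,\ell)=\pp bE(z,\ell)\pp$. We regard $X$ as a square matrix of size $2L+1$, and also write $\omega$ for the restriction of $\omega$ to these indices.

\begin{prop}\label{p:real}
Let $A(z)$ be a polynomial matrix of size $2L+1$. There is a black-box operator such that, for small $|z|(1+|\ell|)$,
\begin{equation}\label{e:real}
X=\Big(A(z)+\ell\omega(z)+O\big(|z|^{L+1}(1+|\ell|)\big)\Big)^{-1},\qquad\|R(z,\ell)\|_{\cH_\rho\to\cD_\rho}\asymp1+\|X\|,
\end{equation}
wherever the inverse exists. If $A=A^t$, the operator can be taken to be $-\Delta+V$ with $V\in C_c^\infty(\R^2;\C)$.
\end{prop}

Fix $\tau\in\C$ such that $A(0)+\tau$ is invertible, and put $Y_*(z)=(A(z)+\tau)^{-1}$. Let $\Phi_n=j_n\phi_n$, and define the kernels
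\[
G(z;x,y)=\frac1{2\pi}y_0(z,|x-y|),\qquad G_\tau=G-\tau\sum_{|n|\le L}\Phi_n(x)\Phi_n(y).
\]
Then $G_\tau+\frac1{2\pi}j_0(z,|x-y|)\log|x-y|$ is entire, and its Taylor coefficients in $z$ are polynomials in $(x,y)$.

\subsection{Point scatterers}
We work over the ring $\cA=\C[z]/(z^{L+1})$. Let $\cS_0=\{n:|n|\le L\}$. Define a symmetric $\cA$-valued kernel $\Gamma$ on the disjoint union $\cS_0\sqcup\R^2$ by
\[
\Gamma(m,n)=0,\qquad\Gamma(n,x)=\Phi_n(x),\qquad\Gamma(x,y)=G_\tau(x,y)\quad(x\ne y),
\]
and $\Gamma(x,x)=\lim_{y\to x}\big(G_\tau(x,y)+\frac1{2\pi}\log|x-y|\big)$. Regard a finitely supported function $c\colon\R^2\to\C$ as a diagonal matrix. When $I+\Gamma c$ is invertible on the support of $c$, put
\[
\Gamma^c=\Gamma-\Gamma c(I+\Gamma c)^{-1}\Gamma.
\]
This symmetric kernel describes point scatterers of strengths $c(x)$. On any finite set containing the support of $c$, it equals $(I+\Gamma c)^{-1}\Gamma$. It follows that
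\begin{equation}\label{e:comp}
(\Gamma^c)^{c'}=\Gamma^{c+c'},\qquad\frac{\partial\Gamma^c(\alpha,\beta)}{\partial c(x)}=-\Gamma^c(\alpha,x)\Gamma^c(\beta,x).
\end{equation}
For a finite set $\cS$, let $\Sym(\cS)$ be the complex vector space of symmetric $\cA$-valued matrices indexed by $\cS$.

\begin{lem}\label{l:dense}
Let $\cS\subset\cS_0\sqcup\R^2$ be finite. The matrices $\Gamma^c|_{\cS\times\cS}$, with $c$ vanishing on $\cS\cap\R^2$, are dense in $\Sym(\cS)$.
\end{lem}

\begin{proof}
1. At $z=0$ the functions $x\mapsto\Gamma(\alpha,x)$, $\alpha\in\cS$, are linearly independent. Indeed, those with $\alpha\in\R^2$ have distinct logarithmic singularities, and the others are independent harmonic polynomials. So there is a set $\cS'\subset\R^2\setminus\cS$ such that $\Gamma|_{\cS\times\cS'}$ is square and invertible over $\cA$. Let $c'$ be a small nonzero constant on $\cS'$, and zero elsewhere. For $x\notin\cS\cup\cS'$,
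\[
\Gamma^{c'}(\alpha,x)=\Gamma(\alpha,x)+\sum_{y\in\cS'}C_{\alpha y}\Gamma(y,x)=\sum_{y\in\cS'}C_{\alpha y}\psi_y(x),
\]
where $C$ is invertible over $\cA$ and $\psi_y(x)=\Gamma(y,x)+\sum_{\alpha\in\cS}(C^{-1})_{y\alpha}\Gamma(\alpha,x)$.

2. We claim that the matrices $(\psi_y(x)\psi_{y'}(x))_{y,y'}$ span $\Sym(\cS')$ as $x$ varies. If they do not, there is a nontrivial relation
\[
\sum_{\{y,y'\}}\sum_{i=0}^Lm_{y,y',i}\,[z^i]\big(\psi_y(x)\psi_{y'}(x)\big)=0,
\]
where $[z^i]$ denotes the coefficient of $z^i$, and the pairs are unordered with $y=y'$ allowed. The left side is a polynomial in the functions $\log|x-y|$, $y\in(\cS\cap\R^2)\cup\cS'$, whose coefficients are polynomials in $x$.

All of these coefficients vanish. To see this, restrict to a generic line. There the quadratics $|x-y|^2$ have simple complex zeros, all distinct. Continuation around one such zero adds $\pi i$ to one logarithm and leaves the others unchanged. A polynomial which vanishes on a translate of the lattice $(\pi i\Z)^d\subset\C^d$ is zero.

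For $y,y'\in\cS'$, the coefficient of $\log|x-y|\log|x-y'|$ therefore gives
\[
\sum_im_{y,y',i}\,[z^i]\big(j_0(z,|x-y|)\,j_0(z,|x-y'|)\big)=0.
\]
The $i$th polynomial here has top degree part $(-|x|^2/4)^i\sum_{p+q=i}(p!\,q!)^{-2}$, which is nonzero. So all the $m_{y,y',i}$ vanish, and the claim follows.

3. Conjugating by $C$ and using \eqref{e:comp}, we find a finite set $\cS''\subset\R^2\setminus(\cS\cup\cS')$ such that the rational map $\C^{\cS''}\ni c''\mapsto\Gamma^{c'+c''}|_{\cS\times\cS}$ has surjective differential at $0$. Its image has nonempty interior, and it is constructible by Chevalley's theorem. So the image contains a nonempty Zariski open set, and is dense.
\end{proof}

\begin{lem}\label{l:exact}
Let $Y_*\in\Sym(\cS_0)$. There is $c^0$ such that $\Gamma^{c^0}|_{\cS_0\times\cS_0}=Y_*$, and such that the map $c\mapsto\Gamma^c|_{\cS_0\times\cS_0}$, on functions with the same support as $c^0$, has surjective differential at $c^0$.
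\end{lem}

\begin{proof}
By polarization there are $v_1,\dots,v_d\in\cA^{\cS_0}$ such that the $v_iv_i^t$ form a basis of $\Sym(\cS_0)$. Choose distinct points $x_1,\dots,x_d$. Let $\cS=\cS_0\cup\{x_1,\dots,x_d\}$ and
\[
\Xi=\begin{pmatrix}Y_*+\sum v_iv_i^t&v\\v^t&0\end{pmatrix}\in\Sym(\cS),\qquad v=(v_1,\dots,v_d).
\]
For $c$ supported on the $x_i$, define $\Xi^c$ in the same way as $\Gamma^c$. Its upper left block is $Y_*+\sum(1-c(x_i))v_iv_i^t$. At $c=(1,\dots,1)$ this block equals $Y_*$ and has invertible differential. By the implicit function theorem, the same is true at a nearby $c$ if $\Xi$ is replaced by any sufficiently close matrix. By Lemma \ref{l:dense} we can take that matrix to be $\Gamma^{c'}|_{\cS\times\cS}$, with $c'$ vanishing at the $x_i$. By \eqref{e:comp}, $c^0=c'+c$ has the required properties.
\end{proof}

\subsection{Smooth potentials}

\begin{proof}[Proof of Proposition \ref{p:real}]
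1. Let $T_\tau(z)u=((P-z)u,\,au+\tau\pp bu)$. It is enough to find $P$ such that
\begin{equation}\label{e:goal}
T_\tau(0)\text{ is invertible}\quad\text{and}\quad Y:=\pp bT_\tau^{-1}\iota\pp=Y_*+O(z^{L+1}).
\end{equation}
Indeed, $T_1=T_\tau+\ell\Omega_{>L}$ then has a uniformly bounded inverse for small $|z|(1+|\ell|)$, and
\[
Y_1:=\pp bT_1^{-1}\iota\pp=Y_*+O\big(|z|^{L+1}(1+|\ell|)\big).
\]
We have $T=T_1+\iota(\ell\omega-\tau)\pp b$. With $X'=(Y_1^{-1}+\ell\omega-\tau)^{-1}$, formula \eqref{e:wood} gives
\[
T^{-1}=T_1^{-1}-T_1^{-1}\iota\big(Y_1^{-1}-Y_1^{-1}X'Y_1^{-1}\big)\pp bT_1^{-1}.
\]
Applying $\pp b$ on the left and $\iota\pp$ on the right gives $X=X'$. So $\|T^{-1}\|\le C(1+\|X\|)$. Conversely, $1+\|X\|\le C\|R\|$, by \eqref{e:ER} and $(P-z)R=I$. This proves \eqref{e:real}.

2. We next derive a formula for $Y$. The addition theorems for $H_0^{(1)}$ and $J_0$ \cite[10.23.7]{DLMF} give
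\[
G(z;x,y)=\sum_ny_n(z,|x|)\phi_n(x/|x|)\Phi_n(y),\qquad|x|>|y|.
\]
Hence, for $g$ supported in $|x|\le\rho$, the function $G_\tau g$ has $b_n=\int g\Phi_n$ and $a+\tau\pp b=0$. It also solves $(-\Delta-z)G_\tau g=g$. For $P=-\Delta$, the operator $T_\tau$ has index zero and is injective, because regular solutions have $b=0$. Its inverse sends $(g,e_n)$ to $G_\tau g+\Phi_n$.

Now perturb $-\Delta$ by a term $\cU C\cU^t$, with $C$ invertible. Let $\Phi=(\Phi_n)_{|n|\le L}$. By \eqref{e:wood}, $T_\tau$ is invertible whenever $C^{-1}+\cU^tG_\tau\cU$ is, and then
\begin{equation}\label{e:Y}
Y=-(\cU^t\Phi)^t\big(C^{-1}+\cU^tG_\tau\cU\big)^{-1}\cU^t\Phi.
\end{equation}

3. Suppose $A=A^t$. Take $c^0$ from Lemma \ref{l:exact}. Let $x_1,\dots,x_d$ now list its whole support, and take $\rho>\max|x_i|$. Let $c=(c_i)$ be near $c^0$. Fix a real $\varphi\in C_c^\infty(\R^2)$ with $\int\varphi^2=1$. For small $\eta>0$ put
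\begin{gather*}
V_{\eta,c}(x)=\sum_iC_i\,\eta^{-2}\varphi\Big(\frac{x-x_i}\eta\Big)^2,\\
\frac1{C_i}=\frac1{c_i}+\frac1{2\pi}\Big(\log\eta+\iint\varphi(s)^2\varphi(s')^2\log|s-s'|\,ds\,ds'\Big).
\end{gather*}
Then $V_{\eta,c}=\cU C\cU^t$, where $\cU^tu=\big(\varphi(s)u(x_i+\eta s)\big)_i\in L^2(\R^2)^d$. The $(i,j)$ block of $\cU^tG_\tau\cU$ has kernel
\[
\varphi(s)\Big(\Gamma(x_i,x_j)-\frac{\delta_{ij}}{2\pi}\big(\log\eta+\log|s-s'|\big)+O(\eta)\Big)\varphi(s').
\]
Here $\Gamma$ is regarded as holomorphic in $z$, before reduction modulo $z^{L+1}$.

Split $L^2(\R^2)^d$ into $(\C\varphi)^d$ and its orthogonal complement. In this splitting,
\[
C^{-1}+\cU^tG_\tau\cU=\begin{pmatrix}c^{-1}+\Gamma+O(\eta)&O(1)\\O(1)&\frac1{2\pi}\log\eta+O(1)\end{pmatrix}.
\]
For small $\eta$ this operator is invertible, and its inverse tends to $(c^{-1}+\Gamma)^{-1}\oplus0$. By \eqref{e:Y}, $Y\to\Gamma^c|_{\cS_0\times\cS_0}$ as $\eta\to0$, uniformly for $(z,c)$ near $(0,c^0)$. These functions are holomorphic in $(z,c)$. So their images in $\Sym(\cS_0)$ converge in $C^1$ as functions of $c$. By Lemma \ref{l:exact} and the inverse function theorem, for small $\eta$ there is $c$ with $Y=Y_*$ modulo $z^{L+1}$. This is \eqref{e:goal}.

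4. For general $A$, take a smooth $\varphi(r)\ge0$, not identically zero, supported in $[\eta,2\eta]$. Let $\cU e_n=\varphi\phi_n$ for $|n|\le L$. Then $\Lambda=\cU^t\Phi$ and $\cU^tG\cU$ are diagonal. By \eqref{e:Y}, we obtain \eqref{e:goal} if $C=C(z)$ satisfies
\begin{equation}\label{e:C}
C^{-1}=-\Lambda\big(A+\Lambda^{-1}\cU^tG\cU\Lambda^{-1}\big)\Lambda+O(z^{L+1}).
\end{equation}
At $z=0$, the $n$th entry of $\Lambda^{-1}\cU^tG\cU\Lambda^{-1}$ is at least $y_n(0,2\eta)/j_n(0,2\eta)$, which tends to infinity as $\eta\to0$. So the right side of \eqref{e:C} is invertible at $z=0$ for small $\eta$.

To produce a $z$-dependent $C$, use the black-box operator
\[
P(u,\xi)=\big(-\Delta u+\cU C_1\xi,\ C_2\cU^tu+C_3\xi\big)\qquad\text{on }L^2(\R^2)\oplus(\C^{2L+1})^{L+1}.
\]
Eliminating $\xi$ gives $C(z)=-C_1(C_3-z)^{-1}C_2$. Let $I-C_3$ be the block shift, and let $C_2$ be the inclusion of the first block. As $C_1$ varies, $C(z)$ runs through all combinations of $(1-z)^{-1},\dots,(1-z)^{-L-1}$ with matrix coefficients. So $C$ can be prescribed modulo $z^{L+1}$.
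\end{proof}

\subsection{Matrix models}
Consider a walk on the integers from $0$ to $N$ with $2d-1$ steps. The steps go alternately up and down, starting with up, and may have size zero. Let $\beta_i$ be the height after $i$ steps. We write $\up n$ and $\dn n$ for steps of size $n$, and mark some steps with a star. We require that no two marked steps are adjacent and that their sizes are at most $N$. Among the marked steps, size zero may occur at most once, and each other size at most twice.

Put $g_i=z^n$ if the $i$th step has size $n$ and is unmarked, and $g_i=\ell z^n$ if it is marked. Let $S$ be the $d\times d$ matrix whose nonzero entries are
\[
S_{i,d+1-i}=g_{2i-1},\qquad S_{i+1,d+1-i}=g_{2i}.
\]
It is symmetric if the marked walk is a palindrome. Reversing its columns makes it bidiagonal. So the nonzero entries of $S^{-1}$ are
\begin{equation}\label{e:Sinv}
\pm\frac{g_{i+1}g_{i+3}\cdots g_{j-1}}{g_ig_{i+2}\cdots g_j}=\pm z^{\beta_{i-1}-\beta_j}\,\ell^{k_{ij}},\qquad i\le j\text{ both odd}.
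\end{equation}
Here $k_{ij}$ is the number of marked down steps minus the number of marked up steps, among steps $i,\dots,j$. The entry $(S^{-1})_{11}$ corresponds to the whole walk.

The marked entries of $S$ lie in distinct rows and columns. Multiplying $S$ on both sides by constant invertible matrices, we can therefore make the coefficient of $\ell$ diagonal, with nonzero entries $\omega_n$ for distinct $n\in[-N,N]$. Rows and columns without marked entries are at most permuted. If $S$ is symmetric, this can be done by a congruence, because $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is congruent over $\C$ to any nonzero multiple of the identity.

Label those indices by the corresponding $n$. Label the remaining indices by distinct $n$ with $N<|n|\le L$, where $L>N$ is large. Let $A(z)$ be the value of the transformed matrix at $\ell=0$, completed by the identity on the unused labels. Then Proposition \ref{p:real} gives an operator for which, when $|\ell|$ is large and $|z\ell|$ is small,
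\begin{equation}\label{e:X0}
X=\big(X_0^{-1}+O(z^{N+1}\ell)\big)^{-1}.
\end{equation}
Here $X_0$ is the direct sum of the transformed $S^{-1}$ and the bounded entries $(1+\ell\omega_n)^{-1}$ at the unused labels. If the walk is a palindrome, the operator is a Schr\"odinger operator.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(a) It is enough to find a walk with $\|S^{-1}\|\asymp|z|^{-N}|\ell|^k$ as $\lambda\to0$ under \eqref{e:zl}. By \eqref{e:X0} and \eqref{e:real}, the norms of $X$ and $R$ then have the same size. Let $\ve$ have the parity of $N$, and put $p=\lfloor|k|/2\rfloor$. Each walk below consists of an opening, a middle, and the opening in reverse order.

If $k\ge0$, the opening consists of the pairs $(\up n,\dn n^*)$ for $n=N,N-1,\dots,N-p+1$. The middle is
\[
\up N\quad\text{for even }k,\qquad\Big(\up\tfrac{N+\ve}2,\ \dn\ve^*,\ \up\tfrac{N+\ve}2\Big)\quad\text{for odd }k.
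\]
All heights lie in $[0,N]$, and there are $k$ marked steps, all going down.

If $k=-1$, the walk is the single step $\up N^*$.

If $k\le-2$, then $N\ge2$. The opening is $(\up(N-1)^*,\dn(N-2))$, followed by the pairs $(\up n^*,\dn n)$ for $n=N-2,\dots,N-p$. With $h=(N-2-\ve)/2$, the middle is
\[
\up(N-2)\quad\text{for even }k,\qquad(\up h,\ \dn0,\ \up\ve^*,\ \dn0,\ \up h)\quad\text{for odd }k.
\]
All heights except the first and last lie in $[1,N-1]$, and there are $|k|$ marked steps, all going up.

In each case \eqref{e:range} ensures that the marked sizes in the opening are positive, and that they exceed $\ve$ when $k$ is odd. So the requirement on marked sizes is met. By \eqref{e:Sinv}, the entry $(S^{-1})_{11}=\pm z^{-N}\ell^k$ is the largest.

For general black-box operators it remains to treat odd $N$, with $k=2N+1$, or with $k=1-2N$ and $N\ge3$. In the first case, take the walk for $k=2N$ and insert $(\up0,\dn0^*)$ before the middle. In the second case, take the walk for $k=2-2N$ and insert $(\up0^*,\dn0)$ there.

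(b) Take the walk with the largest $k$ allowed in the class under consideration, so that $k+1$ is the number $\mu$ of Section \ref{s:conv}. The first row and first column of $S$ contain no marked entry. Give both the label $N+1$, and give the other unmarked indices labels with $|n|\ge N+2$. Then \eqref{e:X0} sharpens to
\[
X=\big(X_0^{-1}+\ell\omega_{N+1}\,e_{N+1}\otimes e_{N+1}+O(z^{N+2}\ell)\big)^{-1}.
\]
Put $z=\zeta\ell^{-\mu}$, with $\zeta$ on a small fixed circle about $0$, and let $\ell\to\infty$. We have $\|X_0\|\le C|z|^{-N}|\ell|^k$ and $(X_0)_{N+1,N+1}=\pm z^{-N}\ell^k$. The rank one term times $X_0$ is $O(\zeta)$, and the error term times $X_0$ is $O(z)$. So \eqref{e:wood} gives
\[
z^N\ell^{-k}X_{N+1,N+1}\longrightarrow\frac{\pm1}{1+c\zeta},\qquad c\ne0,
\]
uniformly on the circle. By Section \ref{s:conv}, the left side is holomorphic inside the circle, so its Taylor coefficients in $\zeta$ converge too. None of their limits is zero. Hence the coefficient of $z^j$ in $X_{N+1,N+1}$ has degree exactly
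\[
k+\mu(j+N)=\mu(j+N+1)-1.
\]
By \eqref{e:ER}, this coefficient is a constant plus a sum of $\ell$-independent linear functionals of the $B_i$ with $i\le j$. The terms with $i<j$ have smaller degree by \eqref{e:deg}. So equality holds in \eqref{e:deg} for $B_j$.

(c) Call the prescribed points $\ell^{(n)}$, $|n|\le N$. Apply Proposition \ref{p:real} with $L=N$ and $A=\diag(-\ell^{(n)}\omega_n)$. For fixed $\ell$ different from all these points, $X=O(z^{-N})$ and
\[
X_{nn}=\frac{1+O(z)}{\omega_n(z)\,(\ell-\ell^{(n)})}.
\]
So $R$ has a pole of order exactly $N$ in $z$, and each $\ell^{(n)}$ lies in $\Sigma$ by \eqref{e:ER}. By Theorem \ref{t:gen}(i), $\Sigma$ has no other points.
\end{proof}

\end{document}
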